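\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\vspace{2ex}}
\newcommand{\bdelta}{\bar\delta}
\newcommand{\car}{\mathbin{{}^{\wedge}}}
\newcommand{\one}{{\bf 1}}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}

\title{Dense subgraphs in the Cayley graphs of R.\,Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The density of a Cayley graph is the supremum of the average vertex degrees of its finite subgraphs. For Thompson's group $F$ in the symmetric generators $x_1$, $\bar x_1=x_1x_0^{-1}$, Guba showed that the density exceeds $3.011$. For the standard generators $x_0$, $x_1$, the estimate $3.5$ of Belk and Brown was raised to $3.5004$ by Guba and to $3.50074529$ by Prellberg.

We prove that the density is strictly greater than $10/3$ in the symmetric generators and strictly greater than $3.6$ in the standard ones. We also show that the generating set $\{x_0,x_1,\bar x_1,x_2\}$ does not have the doubling property.

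The earlier improvements came from deleting vertices of the Belk--Brown sets. We replace these sets by new ones, obtained by assigning matrix weights to binary trees.
\end{abstract}

\section*{Introduction}

Thompson's group $F$ has the presentation
\begin{equation}\label{pres}
\langle\, x_0,x_1,x_2,\ldots\mid x_jx_i=x_ix_{j+1}\ (i<j)\,\rangle .
\end{equation}
The relations give
\begin{equation}\label{conj}
x_j=x_0^{1-j}x_1x_0^{j-1}\qquad(j\ge1),
\end{equation}
so $\{x_0,x_1\}$ is a generating set, called {\em standard}. Put $\bar x_1=x_1x_0^{-1}$. The generating set $S=\{x_1,\bar x_1\}$ is called {\em symmetric}, because an automorphism of $F$ interchanges its two elements. Background on $F$ can be found in \cite{CFP}. Our proofs use nothing about the group beyond (\ref{pres}).

By F\o lner's criterion, a group with $m$ generators is amenable exactly when its Cayley graph has finite subgraphs of average degree arbitrarily close to $2m$. This was the original reason to look for dense subgraphs in $F$; see the survey \cite{Gu23}. The group has recently been proved non-amenable by OpenAI \cite{OAI}; an exposition is given by Kim and Lodha \cite{KL}. So for both generating sets above, the average degrees stay bounded away from $4$. It remains to find out how large they can be.

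The main theorem of Guba's paper \cite{Gu19} says that for $S$ they can exceed $3$. Its proof gives $3.011$, and we know of no later improvement. We raise this to more than $10/3$. The same construction raises the record for the standard set from $3.50074529$ \cite{Pr} to more than $3.6$. We do not determine the exact values.

Section~\ref{dens} contains the definitions and an account of the earlier estimates. The construction is in Section~\ref{constr}, and the theorems are stated and proved in Section~\ref{main}.

\section{Density}
\label{dens}

Let $A$ be a generating set of $F$ with $m$ elements. We work in the right Cayley graph, where an edge labelled by $a\in A^{\pm1}$ leads from $g$ to $ga$. A finite nonempty set $Y\subset F$ is identified with the subgraph it spans. For $g\in F$ put
$$
b_g(Y)=\#\{\,y\in Y\mid yg\notin Y\,\}.
$$
The {\em density\/} of $Y$, that is, its average vertex degree, equals
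\begin{equation}\label{delta}
\delta_A(Y)=2m-\frac1{\#Y}\sum_{a\in A^{\pm1}}b_a(Y).
\end{equation}
The {\em density of the Cayley graph\/} is $\bdelta(A)=\sup_Y\delta_A(Y)$, and its {\em Cheeger isoperimetric constant\/} is $\iota_*(A)=2m-\bdelta(A)$. The {\em outer boundary\/} of $Y$ is $\partial Y=YA^{\pm1}\setminus Y$. The set $A$ has the {\em doubling property\/} if $\#\partial Y\ge\#Y$ for all finite $Y$.

Density was introduced by Guba \cite{Gu04}, who proved $\bdelta(\{x_0,x_1\})>3$. Belk and Brown \cite{Be04,BB05} reached $3.5$ by means of the sets $BB(n,k)$ of marked forests with $n$ leaves whose trees have height at most $k$. By deleting vertices of low degree from these sets, Guba \cite{Gu25} obtained $3.5004$, and Prellberg \cite{Pr} obtained $3.50074529$.

The estimates for other generators rest on the same sets. In the symmetric generators the density of $BB(n,k)$ tends to $3$, and removing the isolated vertices gives $3.011$ \cite{Gu19}. That paper also shows that for $\{x_0,x_1,\bar x_1\}$ one can have $\#\partial Y\le(\frac34+\varepsilon)\#Y$. Later Guba proved that $\iota_*<1$ for $\{x_0,x_1,\bar x_1\}$ \cite{Gu21} and for $\{x_0,x_1,x_2\}$ \cite{Gu25}.

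We shall improve all these bounds by estimating a single number. Two simple rules allow us to pass from one generating set to another. The first is Lemma~1 of \cite{Gu19}.

\begin{lm}\label{rules}
For any finite $Y\subset F$ and any $g,h\in F$ one has $b_{g^{-1}}(Y)=b_g(Y)$ and $b_{gh}(Y)\le b_g(Y)+b_h(Y)$.
\end{lm}

\prf The sets $Yg$ and $Y$ have equal size, so $b_g(Y)=\#(Yg\setminus Y)=\frac12\#(Yg\bigtriangleup Y)$. Right translations preserve the size of a symmetric difference. This gives the equality. Together with the inclusion $Ygh\bigtriangleup Y\subseteq(Ygh\bigtriangleup Yh)\cup(Yh\bigtriangleup Y)$ it also gives the inequality. \eop

Call a number $p\ge0$ {\em admissible\/} if for every $\varepsilon>0$ there is a finite nonempty set $Y\subset F$ such that
\begin{equation}\label{adm}
b_{x_0}(Y)\le\varepsilon\,\#Y,\qquad b_{x_1}(Y)\le(p+\varepsilon)\,\#Y.
\end{equation}
Let $p_*$ be the infimum of the admissible numbers. It is itself admissible. The Belk--Brown sets show that $p_*\le\frac14$, and non-amenability of $F$ means that $p_*>0$. In the next section we prove that $p_*<\frac15$.

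\section{The Matrix Construction}
\label{constr}

All trees are finite, rooted and binary. Thus a {\em tree\/} is either the trivial tree $\bullet$, of height $0$, or has the form $T_1\car T_2$, where two trees $T_1$, $T_2$ are joined by a top caret. The height of $T_1\car T_2$ is one more than the larger of the heights of $T_1$, $T_2$. A {\em forest\/} is a nonempty finite sequence of trees. In a {\em marked forest\/} one term of the sequence is distinguished.

We use two moves on marked forests, taken from \cite{BB05}. The forest $\omega x_0$ is obtained from $\omega$ by moving the marker one tree to the left. It is defined if the marked tree is not the first one. The forest $\omega x_1$ is obtained by replacing the marked tree $T_1\car T_2$ by the two trees $T_1,T_2$ and marking $T_1$. It is defined if the marked tree is nontrivial. Each move is injective on its domain. The following form of the correspondence between forests and group elements will be enough for us.

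\begin{lm}\label{theta}
There is a map $\Theta$ from the set of marked forests to $F$ such that $\Theta(\omega x)=\Theta(\omega)x$ whenever $x\in\{x_0,x_1\}$ and $\omega x$ is defined.
\end{lm}

\prf Number the trees of a forest $\varphi$ from left to right, starting with $1$. If the $i$th tree is nontrivial, let $\varphi^{(i)}$ be the forest obtained by removing its top caret. We define $P(\varphi)\in F$ by induction on the number of carets. If there are none, $P(\varphi)=1$. Otherwise $P(\varphi)=x_iP(\varphi^{(i)})$ for any $i$ such that the $i$th tree is nontrivial. The choice of $i$ does not matter. Indeed, for two choices $i<j$ the forests $(\varphi^{(j)})^{(i)}$ and $(\varphi^{(i)})^{(j+1)}$ are the same forest $\psi$, and
$$
x_jP(\varphi^{(j)})=x_jx_iP(\psi)=x_ix_{j+1}P(\psi)=x_iP(\varphi^{(i)}).
$$

If $\omega$ is $\varphi$ with the $j$th tree marked, put $\Theta(\omega)=P(\varphi)^{-1}x_0^{1-j}$. The claim for $x_0$ is clear. For $x_1$ we get $\Theta(\omega x_1)=P(\varphi)^{-1}x_jx_0^{1-j}=\Theta(\omega)x_1$ by (\ref{conj}). \eop

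Inequalities between matrices or vectors are understood entrywise. A {\em weight\/} is a function $\mu$ that assigns to every tree a nonnegative square matrix of a fixed size, in such a way that
\begin{equation}\label{sub}
\mu(T_1\car T_2)\le\mu(T_1)\mu(T_2)
\end{equation}
for all $T_1$, $T_2$, and the series $\sum_T\mu(T)$ over all trees converges to a symmetric matrix. We call this matrix the {\em total\/} of $\mu$.

The next lemma turns weights into finite subsets of $F$. Scalar measures on trees that are compatible with the operation $\car$ were studied by Moore \cite{Mo11,Mo18} in connection with amenability of $F$. The passage to level sets at the end of the proof is Namioka's classical argument \cite{Na}.

\begin{lm}\label{transfer}
Let $\mu$ be a weight with total $W$, and let $E=\mu(\bullet)$. If $v$ is a column vector with positive entries such that $Wv\le v$, then
\begin{equation}\label{bound}
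p_*\le\frac{v^{\top}(E+I-W)v}{v^{\top}v}.
\end{equation}
\end{lm}

\prf Let $\Delta$ be the nonnegative diagonal matrix with $\Delta v=v-Wv$. Replace $\mu(\bullet)$ by $E+\Delta$. Condition (\ref{sub}) is preserved, since the trivial tree can occur only on its right-hand side. The new total $W+\Delta$ is symmetric and fixes $v$, and the right-hand side of (\ref{bound}) is unchanged. So we may assume that $Wv=v$, $v^{\top}W=v^{\top}$ and $v^{\top}v=1$. We have to show that $p=v^{\top}Ev$ is admissible.

Fix an integer $r\ge2$. For a forest $\omega=(T_{-k},\ldots,T_0,\ldots,T_l)$ with $T_0$ marked, put
$$
f(\omega)=v^{\top}\mu(T_{-k})\cdots\mu(T_0)\cdots\mu(T_l)\,v
$$
if $0\le k,l<r$, and put $f(\omega)=0$ otherwise. For each of these $r^2$ pairs $(k,l)$, the sum of $f$ over the corresponding forests is $v^{\top}W^{k+l+1}v=1$. The forests with $T_0=\bullet$ contribute $v^{\top}W^kEW^lv=p$ to this sum.

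Call a forest with $k,l<r$ {\em good for $x_0$} if $k\ge1$ and $l\le r-2$. Then $f(\omega x_0)=f(\omega)$. Call it {\em good for $x_1$} if $T_0\ne\bullet$ and $l\le r-2$. Then $f(\omega x_1)\ge f(\omega)$ by (\ref{sub}). The sum of $f$ over the forests that are not good is at most $2r$ in the case of $x_0$, and at most $pr^2+r$ in the case of $x_1$.

For $g\in F$ let $u(g)$ be the sum of $f$ over $\Theta^{-1}(g)$. Then $\sum_gu(g)=r^2$. For $x\in\{x_0,x_1\}$, the move $\omega\mapsto\omega x$ takes the good forests of $\Theta^{-1}(g)$ injectively into $\Theta^{-1}(gx)$ and does not decrease $f$. Hence $u(g)-u(gx)$ is at most the sum of $f$ over the remaining forests of $\Theta^{-1}(g)$. Writing $z^+=\max(z,0)$, we obtain
\begin{align*}
\sum_g\bigl(u(g)-u(gx_0)\bigr)^+&\le2r,\\
\sum_g\bigl(u(g)-u(gx_1)\bigr)^+&\le pr^2+r.
\end{align*}

For $\lambda>0$ the set $Y_\lambda=\{\,g\mid u(g)>\lambda\,\}$ is finite, and
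$$
\int_0^\infty\#Y_\lambda\,d\lambda=r^2,\qquad
\int_0^\infty b_x(Y_\lambda)\,d\lambda=\sum_g\bigl(u(g)-u(gx)\bigr)^+ .
$$
So the integral of $b_{x_1}(Y_\lambda)+\sqrt r\,b_{x_0}(Y_\lambda)$ is at most $(p+3/\sqrt r\,)r^2$. Therefore some nonempty $Y=Y_\lambda$ satisfies
$$
b_{x_1}(Y)+\sqrt r\,b_{x_0}(Y)\le(p+3/\sqrt r\,)\,\#Y.
$$
Given $\varepsilon>0$, this implies (\ref{adm}) once $r$ is large enough. \eop

The Belk--Brown estimate corresponds to matrices of size $1$. A tree of height at most $k$ with $n$ leaves gets weight $\xi^n$, higher trees get weight $0$, and $\xi$ is chosen to make the total equal to $1$. No weight of size $1$ can give less than $\frac14$ in (\ref{bound}). Indeed, if $E<\frac14$, then (\ref{sub}) and induction on the height give $W\le\frac12$.

For larger matrices it helps to think of the indices as colours of the gaps between leaves. The entry $\mu(T)_{ij}$ is the weight of $T$ with colour $i$ on its left and colour $j$ on its right. We shall forbid a caret to close a gap whose colour is larger than the colours of both neighbouring gaps. When these two colours coincide, we ask the middle one to coincide with them too. This leads to the {\em truncated product\/} $A\circ B$ of square matrices:
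$$
(A\circ B)_{ii}=A_{ii}B_{ii},\qquad
(A\circ B)_{ij}=\sum_{k\le\max(i,j)}A_{ik}B_{kj}\quad(i\ne j).
$$
It is bilinear, and $(A\circ B)^{\top}=B^{\top}\circ A^{\top}$. On nonnegative matrices it is monotone and satisfies $0\le A\circ B\le AB$.

We choose the total first and recover the weight from it. Fix an integer $n\ge2$ and a real number $0<t\le1$. Let $M$ be the positive symmetric matrix with indices $1,\ldots,n-1$ given by
\begin{equation}\label{M}
M_{ii}=\frac12-\frac{t\,i^2}{2n^2},\qquad M_{ij}=\frac{t\max(i,j)}{n^2}\quad(i\ne j).
\end{equation}
For $t=1$ this is a discrete version of the Markov chain on $[0,1]$ that stays at $x$ with probability $(1-x^2)/2$ and jumps from $x$ to $y$ with density $\max(x,y)$. Put $E=M-M\circ M$ and define
\begin{equation}\label{mu}
\mu(\bullet)=E,\qquad\mu(T_1\car T_2)=\mu(T_1)\circ\mu(T_2).
\end{equation}
We write $\one$ for the vector all of whose entries are $1$.

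\begin{lm}\label{total}
The function $\mu$ is a weight with total $M$. Moreover,
\begin{equation}\label{E}
E_{ii}=\frac14-\frac{t^2i^4}{4n^4},\qquad 0<E_{ij}<\frac2{n^2}\quad(i\ne j),
\end{equation}
and for all $i$
\begin{equation}\label{rows}
\frac{1+t}2-\frac2n\le(M\one)_i\le\frac{1+t}2.
\end{equation}
\end{lm}

\prf For $1\le i<j\le n$ we have
\begin{align*}
\sum_{k<j}M_{ik}&=\frac12+\frac t{n^2}\left(i(i-1)-\frac{i^2}2+\frac{j(j-1)-i(i+1)}2\right)\\
&=\frac12+\frac{t\,(j^2-j-3i)}{2n^2}.
\end{align*}
Taking $j=n$ gives (\ref{rows}). For $i<j<n$ we get
\begin{equation}\label{q}
q_{ij}:=\sum_{k<j}M_{ik}+M_{jj}=1-\frac{t\,(3i+j)}{2n^2}<1.
\end{equation}
Since $M_{kj}=M_{ij}$ for all $k<j$, it follows that $(M\circ M)_{ij}=q_{ij}M_{ij}$. Hence $E_{ij}=E_{ji}=t^2j(3i+j)/(2n^4)$. Also $E_{ii}=M_{ii}(1-M_{ii})$. This proves (\ref{E}). In particular $E\ge0$, so $\mu$ is nonnegative and satisfies (\ref{sub}).

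It remains to find the total. Let $N^{(h)}$ be the sum of $\mu(T)$ over the trees of height at most $h$. Then
$$
N^{(0)}=E,\qquad N^{(h+1)}=E+N^{(h)}\circ N^{(h)}.
$$
As $M=E+M\circ M$, induction shows that $N^{(h)}$ is symmetric and $N^{(h)}\le M$. So these matrices increase to a symmetric matrix $N\le M$ with $N=E+N\circ N$. We must show that $N=M$.

The entry $N_{ii}$ is a root of the equation $z=E_{ii}+z^2$. The two roots are $M_{ii}$ and $1-M_{ii}>M_{ii}$, so $N_{ii}=M_{ii}$.

For the other entries we use induction on the larger index. Let $2\le j<n$, and suppose that $N_{ik}=M_{ik}$ for all $i,k<j$. Put $z_i=M_{ij}-N_{ij}\ge0$ for $i<j$. Subtracting the equation for $N_{ij}$ from the one for $M_{ij}$, we obtain
$$
z_i=\sum_{k<j}M_{ik}z_k+z_iM_{jj}\le q_{ij}\max_{k<j}z_k .
$$
Choose $i$ with the largest $z_i$. Then (\ref{q}) forces $z_i=0$. So $N_{ij}=M_{ij}$ for all $i<j$, and $N_{ji}=M_{ji}$ by symmetry. \eop

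Apply Lemma~\ref{transfer} to this weight, with $t=1$ and $v=\one$. By (\ref{E}) and (\ref{rows}), the matrix $I-M$ and the off-diagonal entries of $E$ contribute $O(1/n)$ to (\ref{bound}). Letting $n\to\infty$, we find that
$$
p_*\le\int_0^1\frac{1-x^4}4\,dx=\frac15 .
$$
It is natural to ask whether $\frac15$ is the exact value. It is not: one gains a little more by allowing some of the forbidden carets between large colours.

\begin{lm}\label{strict}
The inequality $p_*<\frac15$ holds.
\end{lm}

\prf Put $\eta=10^{-4}$, $t=1-\eta/50$ and $n=100s$, where $s$ is a positive integer. Let $M$, $E$, $\mu$ be as above, and let $J=\{\,i\mid 95s<i\le96s\,\}$, so that $\#J=s$. Define a symmetric matrix $H$ by $H_{ij}=0.95\,\eta/s$ for $i,j\in J$, with all other entries zero.

We first construct a weight with total $W=M+H$. Let $D=M^2-M\circ M$. For $i,j\in J$ we have
$$
D_{ij}\ge\sum_{96s<k<n}M_{ik}M_{kj}\ge(4s-1)\left(\frac{0.96\,t}n\right)^2\ge\frac s{n^2}=\frac\eta s>H_{ij}.
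$$
For $i,j\in J$ and $T=T_1\car T_2$ put
$$
\mu'(T)_{ij}=\mu(T)_{ij}+\frac{H_{ij}}{D_{ij}}\bigl(\mu(T_1)\mu(T_2)-\mu(T_1)\circ\mu(T_2)\bigr)_{ij}.
$$
In all other cases put $\mu'(T)_{ij}=\mu(T)_{ij}$; in particular $\mu'(\bullet)=E$. Then $\mu\le\mu'$ and
$$
\mu'(T_1\car T_2)\le\mu(T_1)\mu(T_2)\le\mu'(T_1)\mu'(T_2).
$$
By Lemma~\ref{total}, the sum of $\mu(T_1)\mu(T_2)-\mu(T_1)\circ\mu(T_2)$ over all pairs of trees is $D$. So $\mu'$ is a weight with total $W$.

Next let $\chi$ be the indicator vector of $J$, and put $v=\one+\eta\chi$. We check that $Wv\le v$. By (\ref{rows}), $(M\one)_i\le1-\eta/100$. The off-diagonal entries of $M$ are at most $1/n$, so $(M\chi)_i\le\frac1{100}+M_{ii}\chi_i$. Hence $(Wv)_i\le1$ for $i\notin J$. For $i\in J$ we have $M_{ii}\le(1-0.95^2t)/2<0.049$ and $(Hv)_i=0.95\,\eta(1+\eta)<0.951\,\eta$. Hence $(Wv)_i\le1+\eta$, as required.

By Lemma~\ref{transfer}, it now suffices to show that for large $s$
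\begin{equation}\label{goal}
\frac1n\,v^{\top}\Bigl(E-\frac15I\Bigr)v+\frac1n\,v^{\top}(v-Wv)<0 .
\end{equation}
By (\ref{E}), as $s\to\infty$ the first summand tends to
$$
\int_0^1\left(\frac1{20}-\frac{t^2x^4}4\right)dx+(2\eta+\eta^2)\int_{0.95}^{0.96}\left(\frac1{20}-\frac{t^2x^4}4\right)dx .
$$
The first integral equals $(1-t^2)/20\le0.002\,\eta$. In the second one $t^2x^4>0.8$, so the integrand is less than $-0.15$. Thus the limit is at most $0.002\,\eta-0.003\,\eta=-0.001\,\eta$.

Since $v-Wv\ge0$, the second summand of (\ref{goal}) is at most $1+\eta$ times
$$
\frac1n\,\one^{\top}(v-Wv)=\frac1n\,v^{\top}(\one-M\one)-\frac1n\,\one^{\top}Hv .
$$
By (\ref{rows}), this expression tends to
$$
\frac\eta{100}\Bigl(1+\frac\eta{100}\Bigr)-\frac{0.95\,\eta}{100}(1+\eta)<0.0005\,\eta .
$$
As $0.0005(1+\eta)<0.001$, inequality (\ref{goal}) holds for all large $s$. \eop

\section{Main Results}
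\label{main}

Throughout this section $\varepsilon>0$ is small, and $Y$ is a finite nonempty set satisfying (\ref{adm}) with $p=p_*$. By Lemma~\ref{rules} and (\ref{conj}),
\begin{equation}\label{others}
b_{\bar x_1}(Y)\le(p_*+2\varepsilon)\#Y,\qquad b_{x_j}(Y)\le\bigl(p_*+(2j-1)\varepsilon\bigr)\#Y\quad(j\ge1).
\end{equation}

\begin{thm}\label{sym}
The Cayley graph of $F$ in the symmetric generators $S=\{x_1,\bar x_1\}$ has density
$$
\bdelta(S)\ge\frac4{1+p_*}>\frac{10}3 .
$$
\end{thm}

\prf We enlarge $Y$ to the set $Z=Y\cup Yx_1^{-1}$. By Lemma~\ref{rules},
$$
\#Z=\#Y+b_{x_1^{-1}}(Y)\le(1+p_*+\varepsilon)\#Y.
$$
Let $y\in Y$, and consider the vertex $yx_1^{-1}$ of $Z$. The edge labelled by $x_1$ leads from it to $y\in Z$. The edge labelled by $\bar x_1$ leads from it to $yx_0^{-1}$, and this vertex lies in $Y$ for all but at most $\varepsilon\#Y$ elements $y$. So $Z$ contains at least $(2-\varepsilon)\#Y$ edges with labels in $S$, together with their inverses. Therefore
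$$
\delta_S(Z)\ge\frac{2(2-\varepsilon)}{1+p_*+\varepsilon}.
$$
Letting $\varepsilon\to0$ gives the first inequality. The second follows from Lemma~\ref{strict}. \eop

The reason for passing from $Y$ to $Z$ is that almost every added vertex is joined to $Y$ by two edges. For the Belk--Brown sets this was noticed in the proof of Theorem~2 of \cite{Gu19}, where it was used to count the outer boundary. Adding these vertices to the Belk--Brown sets already gives densities tending to $16/5$.

For generating sets that contain $x_0$ we use $Y$ itself.

\begin{thm}\label{std}
The Cayley graph of $F$ in the standard generators $\{x_0,x_1\}$ has density strictly greater than $3.6$. More generally,
$$
\iota_*(\{x_0,x_1,\ldots,x_m\})<\frac{2m}5\quad(m\ge1),\qquad
\iota_*(\{x_0,x_1,\bar x_1\})<\frac45 .
$$
\end{thm}

\prf By (\ref{delta}) and Lemma~\ref{rules}, $\iota_*(A)\le2\sum_{a\in A}b_a(Y)/\#Y$. Substitute (\ref{adm}) and (\ref{others}), and let $\varepsilon\to0$. The two constants are then at most $2mp_*$ and $4p_*$, respectively, and Lemma~\ref{strict} applies. For $m=1$ we get $\bdelta(\{x_0,x_1\})>4-\frac25=3.6$. \eop

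Our last result concerns the outer boundary. It strengthens Theorem~2 of \cite{Gu19} in two ways: the constant $\frac34$ drops below $\frac35$, and the doubling property fails for a larger generating set.

\begin{thm}\label{doub}
For the generating set $\{x_0,x_1,\bar x_1\}$ there is a finite set $Y\subset F$ with $\#\partial Y<\frac35\#Y$. The generating set $\{x_0,x_1,\bar x_1,x_2\}$ does not have the doubling property.
\end{thm}

\prf The outer boundary is the union of the sets $Ya\setminus Y$, where $a$ runs over the generators and their inverses, and $\#(Ya\setminus Y)=b_a(Y)$. At most $\varepsilon\#Y$ elements of $Y\bar x_1^{-1}=Yx_0x_1^{-1}$ lie outside $Yx_1^{-1}$. So for the first generating set
$$
\#\partial Y\le2b_{x_0}(Y)+2b_{x_1}(Y)+b_{\bar x_1}(Y)+\varepsilon\#Y\le(3p_*+7\varepsilon)\#Y.
$$
The letters $x_2^{\pm1}$ add at most $2(p_*+3\varepsilon)\#Y$ vertices. So for the second generating set $\#\partial Y\le(5p_*+13\varepsilon)\#Y$. Since $p_*<\frac15$, both claims follow when $\varepsilon$ is small enough. \eop

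The exact densities remain unknown. Together with \cite{OAI}, our results give
$$
\frac{10}3<\bdelta(\{x_1,\bar x_1\})<4,\qquad\frac{18}5<\bdelta(\{x_0,x_1\})<4 .
$$
The gain over $\frac15$ in Lemma~\ref{strict} is very small, and we have not optimized it. It would be interesting to find the infimum of the right-hand side of (\ref{bound}) over all weights, and to decide whether it equals $p_*$.

\end{document}
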